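\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\title{Non-identifiability of general tensors with two long sides}
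\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hauenstein, Oeding, Ottaviani and Sommese conjectured that a general complex tensor has a unique shortest decomposition only in the formats $(2,b,b)$, $(3,4,5)$ and $(2,2,2,3)$. We prove this for all formats $(a_1,\dots,a_s,b,c)$ with $\sum(a_i-1)\ge3$ in which $b+c$ exceeds an explicit polynomial in the $a_i$. In particular, for each $a\ge4$ it holds for all but finitely many formats $(a,b,c)$. We show that uniqueness forces the symmetric divisors supported on the ramification locus of the secant map to span the rational Picard group of the Segre variety. We then show, using vector bundles on an elliptic curve, that they all lie in a hyperplane. The full conjecture is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question of when a general tensor has a canonical form. A \emph{shortest decomposition} of a complex tensor expresses it as a sum of as few decomposable tensors as possible, and the number of summands is its \emph{rank}. A format $(n_1,\dots,n_d)$, with $d\ge3$ and all $n_i\ge2$, is \emph{generically identifiable} if a general element of $\C^{n_1}\otimes\dots\otimes\C^{n_d}$ has only one shortest decomposition, up to the order of the summands. Comparing dimensions, the rank of a general tensor must then equal
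\[
k=\frac{\prod n_i}{1+\sum(n_i-1)}.
\]
Formats for which $k$ is an integer are called \emph{perfect}. The formats $(2,b,b)$ are generically identifiable by the classical theory of matrix pencils. Hauenstein, Oeding, Ottaviani and Sommese found two more examples and proposed the following.

\begin{conjecture}[{\cite[Conjecture 1.3]{HOOS}}]\label{conj}
The only generically identifiable formats are $(2,b,b)$, $(3,4,5)$ and $(2,2,2,3)$.
\end{conjecture}

Their evidence consists of homotopy computations in small formats, together with the case $k\le\max n_i$, where the answer is known from \cite{BCO}. We know of no published proof for an infinite family of perfect formats with $k>\max n_i$. The corresponding problem for symmetric tensors was solved by Galuppi and Mella \cite{GM}, following \cite{Me}. Casarotti and Mella \cite{CM} treated many partially symmetric formats in which each degree exceeds the corresponding number of variables. Much more is known below the generic rank, where uniqueness is the rule; see \cite{COV,MM}.

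We single out two of the factors and write the tensor space as
\[
\VV=U\otimes W\otimes V,\qquad U=\C^{a_1}\otimes\dots\otimes\C^{a_s},\qquad \dim W=b,\qquad\dim V=c.
\]
Let $Y\subseteq\PP(U)$ be the Segre variety of the first $s$ factors, and put
\[
a=\dim U=\prod a_i,\qquad e=\dim Y-1=\sum(a_i-1)-1.
\]
Then $k=abc/(b+c+e)$. Here is our main result.

\begin{theorem}\label{main}
If $e\ge2$ and $b+c\ge3000\,a^3e^7$, then the format $(a_1,\dots,a_s,b,c)$ is not generically identifiable.
\end{theorem}

The condition $e\ge2$ excludes only $(a_1,\dots,a_s)=(2)$, $(3)$ and $(2,2)$, which are the three choices occurring in Conjecture \ref{conj}. For every other choice, the conjecture holds for all but finitely many pairs $(b,c)$. Each such choice admits infinitely many perfect formats with $k>\max(b,c)$; see Section \ref{examples}. Theorem \ref{main} falls short of the whole conjecture: it says nothing when $b+c$ is below the bound, or when $e\le1$.

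Our argument departs from the earlier ones in three respects.
\begin{enumerate}[label=(\Roman*)]
\item The papers \cite{Me,GM,CM} show that a tangential projection is not birational. The Noether--Fano method of \cite{CM} needs an adjoint bundle to be nef, which fails for Segre embeddings. We study the ramification divisor of the secant map instead.
\item We never exhibit a tensor with two decompositions. The obstruction lies in a Picard group.
\item We do not assume that the secant variety has the expected dimension. This is obtained along the way.
\end{enumerate}

\subsection{The Terracini divisor}

Let $X=Y\times\PP(W)\times\PP(V)\subset\PP(\VV)$, and write $\wh T_xX\subset\VV$ for the affine tangent space at $x$, which has dimension $b+c+e$. Suppose the format is perfect. The map $\bigoplus_{j=1}^k\wh T_{x_j}X\to\VV$ is then a map of vector bundles of equal rank on $X^k$. Let
\[
R\subseteq X^k
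\]
be the zero set of its determinant. It is either a divisor or all of $X^k$. In the first case it describes the ramification of the map which adds $k$ decomposable tensors, and we call it the \emph{Terracini divisor} (cf.\ \cite{BC}).

An $S_k$-invariant divisor $D$ on $X^k$ has $\cO(D)\simeq M\boxtimes\dots\boxtimes M$ for a unique $M\in\Pic(X)$. We write $[D]=M$.

\begin{proposition}\label{picard}
If the format is generically identifiable, then $R\ne X^k$, and the classes $[D]$ of the $S_k$-invariant effective divisors supported on $R$ span $\Pic(X)\otimes\Q$.
\end{proposition}

Ramification divisors of birational incidence maps are also used in Schubert calculus \cite{BKR}, and their components are counted against Picard ranks in \cite{Ki}.

\subsection{Classes of its components}

Let $m_W(D)$ and $m_V(D)$ be the degrees of $[D]$ on the factors $\PP(W)$ and $\PP(V)$.

\begin{theorem}\label{classes}
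Assume that $e\ge2$, that $b+c\ge3000\,a^3e^7$, and that $k$ is an integer greater than $\max(b,c)$. Then $R\ne X^k$, and every $S_k$-invariant effective divisor $D$ supported on $R$ satisfies
\[
(b+e)\,m_W(D)=(c+e)\,m_V(D).
\]
\end{theorem}

To prove this we split $W$ into blocks, a technique of Strassen \cite{St} and of Abo, Ottaviani and Peterson \cite{AOP}, and we place the $Y$-coordinates of the $k$ points on an elliptic curve. In each block, most of the tangency conditions then say that a tensor defines a homomorphism between two vector bundles on the curve. We handle the remaining conditions by stratifying homomorphisms according to their images, as Schofield does for quivers \cite{Sch}. The dimension count is accurate enough to show that the divisor of each block is irreducible up to symmetry.

\subsection{Layout of the paper}

Section \ref{secpic} proves Proposition \ref{picard} and deduces Theorem \ref{main} from Theorem \ref{classes}. Section \ref{secblocks} reduces Theorem \ref{classes} to a statement about a single block, Theorem \ref{block}. Sections \ref{secmod} and \ref{secsub} prepare the bundle theory, and Section \ref{seccount} proves Theorem \ref{block}. Examples appear in Section \ref{examples}.

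\section{Identifiability and the Picard group}\label{secpic}

\subsection{Proof of Proposition \ref{picard}}

Let $\wh X\subset\VV$ be the set of nonzero decomposable tensors, and let $\Sigma:\wh X^k\to\VV$ be the sum map. By hypothesis $\Sigma$ is dominant, so $R\ne X^k$. Let $\wt\Omega\subset\wh X^k$ be the preimage of $X^k\setminus R$. Since $R$ contains the diagonals, $S_k$ acts freely on $\wt\Omega$. The induced map $\Omega:=\wt\Omega/S_k\to\VV$ is \'etale and birational, hence an open immersion by Zariski's main theorem. We regard $\Omega$ as an open cone in $\VV$.

Suppose that $P$ is a nonzero homogeneous polynomial on $\VV$ and that the divisor of $P\circ\Sigma$ is pulled back from a divisor $D$ on $X^k$. The only units on $\wh X^k$ are the constants, so $P\circ\Sigma$ is an eigenvector for the scaling action of $(\C^*)^k$. By symmetry its weight is $(m,\dots,m)$, where $mk=\deg P$. Therefore
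\begin{equation}\label{weight}
[D]=\cO_X(m).
\end{equation}

The variety $\Omega$ has the connected \'etale cover $\wt\Omega$ of degree $k!>1$. So it is not simply connected, and $\VV\setminus\Omega$ has a component of codimension one. Let $P$ be its equation. Then $P\circ\Sigma$ vanishes only over $R$, and \eqref{weight} holds with $m>0$ and $D$ supported on $R$. Thus $\cO_X(1)$ lies in the span in question.

Now let $M\in\Pic(X)$ be effective. Choose a divisor in $|M|$ and let $D_1$ be the sum of its $k$ pullbacks to $X^k$. The preimage of $D_1$ in $\wt\Omega$ descends to a divisor on $\Omega$. Let $P$ be the equation of its closure in $\VV$. The divisor of $P\circ\Sigma$ is the pullback of $D_1+D_2$, where $D_2$ is effective, $S_k$-invariant and supported on $R$. By \eqref{weight}, $M\otimes[D_2]$ is a power of $\cO_X(1)$. So $M$ lies in the span as well. Effective classes generate $\Pic(X)$, and the proposition follows. \qed

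\subsection{Proof of Theorem \ref{main}}

Suppose the format is generically identifiable, so that a general tensor has rank $k$. If $k>\max(b,c)$, then Proposition \ref{picard} contradicts Theorem \ref{classes}.

Otherwise we may assume $k\le c$. A general tensor has rank at least $\min(c,ab)$, and $k<ab$, so $k=c$. In this situation a general tensor has exactly $\binom{\Delta}{k}$ shortest decompositions, where $\Delta$ is the degree of the Segre variety $Y\times\PP(W)$ (\cite{BCO}; see \cite[Theorem 2.1(3)]{HOOS}). This variety has codimension $k-1$. Since $c<ab$, our bound on $b+c$ gives $b\ge3$. Hence $Y\times\PP(W)$ is not of the form $\PP^1\times\PP^m$, and so is not of minimal degree. Thus $\Delta>k$, a contradiction. \qed

\section{Specialization to an elliptic curve}\label{secblocks}

From now on $e\ge2$, so that $a\ge e+2\ge4$, and $k$ is an integer greater than $\max(b,c)$. Fix an elliptic curve $E$.

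\subsection{An elliptic normal curve on $Y$}

\begin{lemma}
There is an embedding $E\subset Y$ such that, with $L=\cO_Y(1)|_E$, the restriction map $U^*\to H^0(L)$ is an isomorphism. In particular $\deg L=a$.
\end{lemma}

\begin{proof}
We construct a morphism $E\to Y$ with this property by induction on $s$. For $s=1$, take a complete linear system. Suppose the first $s-1$ factors give a line bundle $L_1$. Let $M$ be a direct sum of $a_s-1$ line bundles of degree $\deg L_1\ge2$, none isomorphic to $L_1$. It is generated by $a_s$ general sections, which gives an exact sequence $0\to L_2^{-1}\to\cO^{a_s}\to M\to0$. The surjection $\cO^{a_s}\to L_2$ defines a map $E\to\PP^{a_s-1}$. In the sequence
\[
0\to M^\vee\otimes L_1\to L_1^{\oplus a_s}\to L_1\otimes L_2\to0
\]
the first term has no cohomology, so $H^0(L_1)\otimes\C^{a_s}\simeq H^0(L_1\otimes L_2)$. This completes the induction. The resulting morphism is an embedding because $a\ge3$.
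\end{proof}

For $p\in E$, let $N_p\subset H^0(L)$ be the annihilator of $\wh T_pY$. It has dimension $a-e-2$ and lies in $H^0(L(-2p))$. Put
\[
K_p=H^0(L(-2p))/N_p,\qquad\dim K_p=e.
\]

\subsection{Blocks}

Let $b'$ be the denominator of $k/b$ in lowest terms. A \emph{block} is a vector space $W_0$ of dimension $w=tb'\le b$, with $t\ge2$ an integer. Put $u=wk/b$, so that $\gcd(w,u)=t$. Let $\cS(w)$ be the variety of tuples
\[
p_1,\dots,p_k\in E\ \text{(distinct)},\qquad\gamma_1,\dots,\gamma_k\in\PP(V),\qquad\beta_1,\dots,\beta_u\in\PP(W_0).
\]
We view $H\in(U\otimes W_0\otimes V)^*$ as a bilinear map $W_0\times V\to H^0(L)$, and consider the conditions
\begin{enumerate}[label=(C\arabic*)]
\item $H(\beta,\gamma_l)$ vanishes at $p_l$ for all $\beta\in W_0$ and $l\le k$;
\item $H(\beta_j,\gamma)$ vanishes at $p_j$ for all $\gamma\in V$ and $j\le u$;
\item $H(\beta_j,\gamma_j)\in N_{p_j}$ for $j\le u$.
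\end{enumerate}
They say that $H$ annihilates the affine tangent space of $Y\times\PP(W_0)\times\PP(V)$ at $(p_j,\beta_j,\gamma_j)$ for $j\le u$, and the space $p_l\otimes W_0\otimes\gamma_l$ for $l>u$. The dimensions of these spaces add up to
\[
u(w+c+e)+(k-u)w=u(b+c+e)=awc.
\]
So the locus $R(w)\subseteq\cS(w)$ where (C1)--(C3) have a nonzero solution is the zero set of a determinant.

To define the \emph{bidegree} of a line bundle or divisor on $\cS(w)$, fix the $p_l$, and add up the degrees over the $\beta$-factors and over the $\gamma$-factors. The tangent space at $(p_j,\beta_j,\gamma_j)$ is filtered with quotients
\[
\wh T_{p_j}Y\otimes\beta_j\otimes\gamma_j,\qquad p_j\otimes(W_0/\beta_j)\otimes\gamma_j,\qquad p_j\otimes\beta_j\otimes(V/\gamma_j).
\]
It therefore contributes $(c+e,w+e)$ to the bidegree of the determinant, while each $l>u$ contributes $(0,w)$. The total is
\begin{equation}\label{bideg}
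u\cdot(c+e,\ b+e).
\end{equation}

Set
\[
\eps=\frac{ae}{b+c+e}.
\]

\begin{theorem}\label{block}
Suppose that
\begin{enumerate}[label=(B\arabic*)]
\item $t\ge2e(e+4)$;
\item $w\eps\le1/9$;
\item $\gcd(c,k)\ge2$ or $4b'w\eps<1$.
\end{enumerate}
Then $R(w)\ne\cS(w)$, and the group $S_{k-u}$ permuting the pairs $(p_l,\gamma_l)$ with $l>u$ is transitive on the irreducible components of $R(w)$.
\end{theorem}

The proof occupies Sections \ref{secmod}--\ref{seccount}.

\subsection{Proof of Theorem \ref{classes}}\label{deduce}

We first cut $W$ into suitable blocks. Write $\nu=b+c+e$, and let $c'$ be the denominator of $k/c$. The theorem is symmetric in $W$ and $V$, so we may assume $b'\le c'$. Since $k/b=ac/\nu$, the number $b'$ divides both $b$ and $\nu$. Likewise $c'$ divides $c$ and $\nu$. Hence $\gcd(b',c')$ divides $e$, and
\[
b'^2\le b'c'\le e\nu.
\]
The inequality $k>\max(b,c)$ says that $b,c>\nu/a$. Our bound gives $\sqrt\nu\ge108\,ae^{7/2}$, because $a\ge4$.

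Put $t_0=2e(e+4)\le6e^2$. Then $b/b'>\sqrt\nu/(a\sqrt e)\ge t_0$, so $b/b'$ is a sum of integers $t_g$ with $t_0\le t_g<2t_0$. Let $w_g=t_gb'$. Condition (B1) holds, and (B2) follows from
\[
w_g\eps<12e^2\sqrt{e\nu}\cdot ae/\nu\le1/9.
\]
If $\gcd(c,k)=1$, then $c'=c>\nu/a$, so $b'<ae$ and $4b'w_g\eps<48a^3e^5/\nu<1$. This gives (B3).

Choose a decomposition $W=\bigoplus W_g$ with $\dim W_g=w_g$, and a partition of $\{1,\dots,k\}$ into sets $J_g$ of size $w_gk/b$. Let $S\subset X^k$ consist of the tuples $x_l=(p_l,\beta_l,\gamma_l)$ in which the $p_l$ are distinct points of $E$ and $\beta_l\in\PP(W_g)$ for $l\in J_g$. Forgetting the $\beta_l$ with $l\notin J_g$ gives a projection $S\to\cS(w_g)$ whose fibres are products of projective spaces.

On $S$, each $\wh T_{x_l}X$ is the direct sum of its intersections with the spaces $U\otimes W_g\otimes V$. These intersections are exactly the spaces described after (C3). So $R\cap S$ is the union of the preimages of the $R(w_g)$. By Theorem \ref{block} this is a proper subset of $S$, and $R\ne X^k$.

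By the same theorem, all components of $R(w_g)$ have the same bidegree. A positive combination of them has bidegree \eqref{bideg}, so each has bidegree proportional to $(c+e,b+e)$. The restriction $D|_S$ is a combination of the preimages of these components. Its bidegree, formed on $S$ in the same way, is $k\cdot(m_W(D),m_V(D))$. Hence this too is proportional to $(c+e,b+e)$. \qed

\section{Elementary modifications}\label{secmod}

\subsection{Review of bundles on $E$}

The \emph{slopes} of a vector bundle are those of its Harder--Narasimhan factors. We write $\hom$ for $\dim\Hom$. For coherent sheaves $F,G$ on $E$, Serre duality and Riemann--Roch give $\Ext^1(F,G)=\Hom(G,F)^*$ and
\[
\hom(F,G)-\hom(G,F)=\chi(F,G):=\rk F\deg G-\deg F\rk G.
\]
We use the following consequences of Atiyah's classification \cite{At,Tu}. Indecomposable bundles are semistable, and those of a given rank and degree form one orbit under tensoring by $\Pic^0(E)$. The semistable bundles of a given slope form an abelian category of finite length. Its simple objects are the stable bundles, and these have coprime rank and degree. An indecomposable object has a unique composition series, and all its factors are isomorphic.

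\begin{defi}
A bundle with indecomposable summands $F_1,\dots,F_m$ is \emph{good} if $\sum_{i\ne j}\hom(F_i,F_j)\le1$.
\end{defi}

\begin{lemma}\label{good}
Let $F$ be a good bundle of rank $r$ and degree $d$.
\begin{enumerate}[label=(\alph*)]
\item If $F$ is semistable, it has finitely many subsheaves of slope $d/r$. For $G$ semistable of slope $d/r$, the number $\hom(G,F)$ is at most the number of stable factors of $G$.
\item If $F$ is not semistable, then $\gcd(r,d)=1$, and its slopes differ from $d/r$ by at most $1/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $\hom(F_i,F_j)=\hom(F_j,F_i)$, so these numbers vanish for $i\ne j$. Distinct summands thus have distinct stable factors. Hence $F$ has finitely many subobjects, and $\hom(G,F)\le1$ for $G$ stable. The general bound follows by induction on the length of $G$.

(b) Let $F'$ be the sum of the summands of largest slope. Then
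\[
0<r\deg F'-d\rk F'=\chi(F/F',F')\le\hom(F/F',F')\le1.
\]
So $\gcd(r,d)=1$ and the largest slope is at most $(d+1)/r$. Now apply this to $F^\vee$.
\end{proof}

\subsection{A family of bundles}

Let $\mathsf F$ be a vector space of dimension $f$, and let $n>f$. Let $\cP=\cP(\mathsf F,n)$ be the variety of tuples $x=(p_l,v_l)_{l\le n}$ in $(E\times\PP(\mathsf F))^n$ with distinct $p_l$. Define $B_x$ to be the sheaf of $\mathsf F$-valued rational functions that are regular away from the $p_l$ and have at most a simple pole at $p_l$, with residue in the line $v_l$. It has rank $f$ and degree $n$. Multiplication by $v_l$ gives \emph{tautological maps} $\cO(p_l)\to B_x$, defined up to scalars.

\begin{lemma}\label{codim}
The set of $x$ for which $B_x$ is not good has codimension at least two.
\end{lemma}

\begin{proof}
The $v_l$ fail to span $\mathsf F$ only in codimension $n-f+1\ge2$, so we may assume they span. Then $H^1(B_x)^*=H^0(B_x^\vee)=0$. The inclusions $B_x^\vee\subset\mathsf F^*\otimes\cO$ make $\cP$ \'etale over a Quot scheme. The cokernel of the Kodaira--Spencer map embeds in $\Ext^1(B_x^\vee,\mathsf F^*\otimes\cO)=0$, so this map is surjective. Consequently the locus where $B_x$ is isomorphic to a given bundle $F=F_1\oplus\dots\oplus F_m$ has codimension at least
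\[
\dim\Ext^1(F,F)=\hom(F,F)\ge m+\sum_{i\ne j}\hom(F_i,F_j).
\]
For fixed ranks and degrees of the indecomposable summands, the bundles $F$ move in a family of dimension $m$. Only finitely many ranks and degrees occur, and the lemma follows.
\end{proof}

Let $\cP^\circ$ be the complement of the closure of this set.

\subsection{Moving the tautological maps}

The next lemma lets us replace some of the tautological maps by arbitrary ones. Assume that all slopes of $B_x$ exceed $1$ for $x\in\cP^\circ$. Let $m<f$, and let $\Theta$ be a smooth irreducible variety with a smooth morphism $(q_1,\dots,q_m)$ to the variety of $m$-tuples of distinct points of $E$. Put
\begin{align*}
\cP_\Theta&=\{(\theta,x)\in\Theta\times\cP^\circ:\ p_j=q_j(\theta)\text{ for }j\le m\},\\
\wt\cP_\Theta&=\{(\theta,x,\phi_1,\dots,\phi_m):\ (\theta,x)\in\Theta\times\cP^\circ,\ \phi_j\in\Hom(\cO(q_j(\theta)),B_x)\}.
\end{align*}
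The second space is a vector bundle over $\Theta\times\cP^\circ$.

Consider a constructible property of $\theta$ and of the isomorphism class of a bundle $B$ equipped with maps $\phi_j:\cO(q_j)\to B$. Assume it is unaffected by rescaling the $\phi_j$. It defines a subset $\wt Z\subseteq\wt\cP_\Theta$ and, using the tautological maps, a subset $Z\subseteq\cP_\Theta$.

\begin{lemma}\label{moving}
Suppose $\wt Z$ is not dense. Then $Z$ is not dense, and the number of $S_{n-m}$-orbits of prime divisors in the closure of $Z$ is at most the number of prime divisors in the closure of $\wt Z$.
\end{lemma}

\begin{proof}
The set $Z$ is invariant under $GL(\mathsf F)\times S_{n-m}$, and $v_1,\dots,v_m$ are independent outside codimension two. So we may replace $\cP_\Theta$ by the slice on which $v_1,\dots,v_m$ are the first $m$ coordinate lines of $\mathsf F=\C^f$. Let $\mathcal Q$ be the quotient of this slice by the free action of $S_{n-m}$. It is smooth, and we regard $Z$ as a subset of $\mathcal Q$.

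Consider the vector bundle over $\wt\cP_\Theta$ with fibre $H^0(B_x)^{f-m}$. A point of it gives a map
\[
\Phi:\bigoplus_{j\le m}\cO(q_j)\oplus\cO^{f-m}\to B_x.
\]
Suppose $\det\Phi$ has $n-m$ simple zeros, all different from the $q_j$. The restriction of $\Phi$ to $\mathsf F\otimes\cO$ then has a determinant with $n$ simple zeros, and its kernel at $q_j$ is the $j$th coordinate line. These zeros and kernel lines define a tuple $x'\in\cP$, up to the order of its last $n-m$ entries. Moreover $\Phi$ induces an isomorphism $B_{x'}\simeq B_x$ which takes the first $m$ tautological maps to the $\phi_j$.

Let $\mathcal R$ be the open set on which $x'$ is defined and lies in $\cP^\circ$. We have constructed a morphism $\pi:\mathcal R\to\mathcal Q$ such that $\pi^{-1}(Z)$ is the preimage of $\wt Z$. It is surjective, as one sees by taking $x=x'$ and the tautological $\Phi$. The variety $\mathcal R$ is irreducible, so $Z$ is not dense. A prime divisor of $\mathcal Q$ is Cartier, so it is dominated by a prime divisor of $\mathcal R$. Thus distinct prime divisors in the closure of $Z$ give distinct prime divisors in the closure of $\pi^{-1}(Z)$, and hence in the closure of $\wt Z$.
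\end{proof}

\section{The bundles of a block and their subsheaves}\label{secsub}

In this section and the next we assume (B1)--(B3).

\subsection{The two bundles}

A point of $\cS(w)$ gives $x=(p_l,\gamma_l)_{l\le k}\in\cP(V,k)$ and $\theta=(p_j,\beta_j)_{j\le u}\in\cP(W_0,u)$. Put
\[
B=B_x,\qquad C=B_\theta^\vee\otimes L.
\]
Thus $C\subset W_0^*\otimes L$ consists of the sections whose value at $p_j$ annihilates $\beta_j$ for all $j\le u$. For $j\le u$, the tautological maps give
\[
\phi_j:\cO(p_j)\to B,\qquad\psi_j:C\to L(-p_j).
\]

View $H$ as a map $V\otimes\cO\to W_0^*\otimes L$. Condition (C1) says that it extends to $B$. The extension lands in $C$ exactly when (C2) holds and each $H(\beta_j,\gamma_j)$ vanishes to order two at $p_j$. So the solutions of (C1)--(C3) are the maps
\begin{equation}\label{solutions}
H\in\Hom(B,C)\quad\text{such that}\quad\psi_jH\phi_j\in N_{p_j}\text{ for all }j\le u.
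\end{equation}
Here we identify $\Hom(\cO(p),L(-p))$ with $H^0(L(-2p))$.

The bundle $C$ has rank $w$ and slope $\sigma=a-k/b$. The bundle $B$ has rank $c$ and slope $k/c=\sigma-\eps$. Since $1<\sigma<a-1$ and $b'\sigma\in\Z$, conditions (B1) and (B2) give
\begin{equation}\label{numbers}
\min(\sigma-1,\ a-1-\sigma)\ge\frac1{b'}>4\eps,\qquad c\eps=\frac{ue}{w}>e\ge2,\qquad c>9ew,\qquad u<c.
\end{equation}
If $B$ is good, then by Lemma \ref{good} and \eqref{numbers} its slopes lie in the open interval $(\sigma-2\eps,\sigma)$; in particular they exceed $1$. If $C$ is good, then it is semistable with $t$ stable factors, because $\gcd(w,u)=t\ge2$.

\subsection{Admissible subsheaves}

Let $C$ be good. A nonzero subsheaf $I\subseteq C$ is \emph{admissible} if all its slopes exceed $\sigma-2\eps$. Its \emph{type} is $(\rho,\delta)$, where
\[
\rho=\rk I,\qquad\delta=\sigma\rho-\deg I.
\]
We have $b'\delta\in\Z$ and $0\le\delta<2w\eps\le2/9$. The image of a nonzero map from a good bundle $B$ is admissible.

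\begin{lemma}\label{quot}
The admissible subsheaves of type $(\rho,\delta)$ form a family of dimension at most $2w\delta$.
\end{lemma}

\begin{proof}
If $\delta=0$, there are finitely many by Lemma \ref{good}(a). Otherwise $w\delta\ge w/b'=t$. The tangent space to the Quot scheme has dimension
\[
\hom(I,C/I)=w\delta+\hom(C/I,I)\le w\delta+\hom(C,C)\le w\delta+t.\qedhere
\]
\end{proof}

For $p\in E$ and $\psi\in\Hom(C,L(-p))$, let $r(I,p,\psi)$ be the rank of the map $\Hom(\cO(p),I)\to K_p$ given by composing with $\psi$.

\begin{defi}
An admissible $I$ is \emph{large} if $\rho\ge w/(2e)$, and \emph{small} otherwise. The pair $(p,\psi)$ is \emph{deficient} for $I$ if either $I$ is large and $r(I,p,\psi)<e$, or $I$ is small and $r(I,p,\psi)=0$.
\end{defi}

\begin{lemma}\label{deficient}
Fix an admissible $I$. In the space of all pairs $(p,\psi)$, the deficient ones have codimension at least one. If $I$ is large and $\delta=0$, they have codimension at least two.
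\end{lemma}

\begin{proof}
Write $A=\cO(p)$ and $A'=L(-p)$, of degrees $1$ and $a-1$.

We first show that $\Hom(A',C/I)=0$ for all but finitely many $p$, and for all $p$ if $\delta=0$. Since $C$ is semistable, every subsheaf $M\subseteq C/I$ has $\deg M\le\sigma\rk M+\delta$. As $\delta<1$, the sheaf $C/I$ is torsion free. Take $M$ to be the part of $C/I$ with slopes at least $a-1$. The nonnegative integer $\deg M-(a-1)\rk M$ is at most $\delta$, so it is zero. Thus $M$ is zero or semistable of slope $a-1$, and it is zero if $\delta=0$. A nonzero map $A'\to C/I$ makes $A'$ a stable factor of $M$. This proves the claim, and we now consider only $p$ with $\Hom(A',C/I)=0$.

Let $0\ne\xi\in K_p^*\subseteq\Hom(A,A')^*=\Ext^1(A',A)$, and let $0\to A\to\cE\to A'\to0$ be the corresponding extension. Either $\cE$ is semistable or it is a sum of two line bundles. A summand of degree at least $a-1$ would map isomorphically onto $A'$ and split the extension. So the slopes $\lambda_1\le\lambda_2$ of $\cE$, counted with multiplicity, lie in $\frac12\Z$ and satisfy $\lambda_1\ge2$ and $\lambda_1+\lambda_2=a$.

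Consider the bilinear form
\[
Q_\xi(\alpha,\psi)=\xi(\psi\alpha)\qquad\text{on }\Hom(A,I)\times\Hom(C,A').
\]
An element $\alpha$ is in its left kernel exactly when $\alpha_*\xi=0$ in $\Ext^1(A',C)$, that is, when $\alpha$ extends to a map $\cE\to C$. Such an extension lands in $I$, because $\Hom(A',C/I)=0$. Therefore
\[
\rk Q_\xi\ge\hom(A,I)-\hom(\cE,I).
\]

Let $\tau=\deg I/\rho$. Then $\hom(A,I)=\rho(\tau-1)$. Let $F$ be a Harder--Narasimhan factor of $\cE$, of slope $\lambda$. If $\lambda>\sigma$, then $\hom(F,I)=0$. If $\lambda<\sigma$, then $\lambda\le\sigma-1/(2b')<\sigma-2\eps$, so $\hom(F,I)=\rho(\tau-\lambda)\rk F$. If $\lambda=\sigma$, we bound $\hom(F,I)\le\hom(F,C)$ by Lemma \ref{good}(a). Let $\kappa\le2$ be the number of stable factors of $\cE$ of slope $\sigma$. We obtain
\begin{equation}\label{rankQ}
\begin{aligned}
\rk Q_\xi&\ge\rho\bigl(\tau-1-\max(\tau-\lambda_1,0)-\max(\tau-\lambda_2,0)\bigr)-\kappa\\
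&=\rho\min(\tau-1,\ \lambda_1-1,\ a-1-\tau)-\kappa.
\end{aligned}
\end{equation}

Suppose $I$ is large. By \eqref{numbers} and (B1),
\[
\rk Q_\xi\ge\rho/b'-\delta-2\ge t/(2e)-3\ge e+1.
\]
A deficient $\psi$ lies in the right kernel of some $Q_\xi$, and $[\xi]$ ranges over $\PP^{e-1}$. So these $\psi$ have codimension at least two. This proves both assertions for large $I$.

Suppose $I$ is small. It suffices to show that some $Q_\xi$ is nonzero. If $\kappa=0$, this follows from \eqref{rankQ}. If $\kappa>0$, then $2\sigma\in\Z$, so $b'\le2$, $\delta=0$ and $\tau=\sigma$. There are two cases.

If $\sigma\notin\Z$, then $\cE$ is stable of slope $\sigma=a/2$, so $\kappa=1$. Also $\rho\ge2$. Now \eqref{rankQ} gives $\rk Q_\xi\ge a-3>0$.

If $\sigma\in\Z$, then $I$ contains a line bundle $M$ of degree $\sigma$. Every map $M\to A'$ extends to $C$, since $\Ext^1(C/M,A')=\Hom(A',C/M)^*=0$. The spaces $\Hom(A,M)$ and $\Hom(M,A')$ have dimensions $\sigma-1$ and $a-1-\sigma$. Comparing orders of vanishing at a point shows that their products span a space of dimension at least $a-3$. But $\dim N_p=a-e-2\le a-4$, so some product is nonzero in $K_p$.
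\end{proof}

\subsection{A uniform bound}

\begin{proposition}\label{uniform}
There is an open set $\Theta\subseteq\cP(W_0,u)^\circ$, whose complement in $\cP(W_0,u)$ has codimension at least two, with the following property. Let $\theta\in\Theta$, and let $I\subseteq C$ be admissible of type $(\rho,\delta)$. Then at most $2w\delta+1$ of the pairs $(p_j,\psi_j)$ are deficient for $I$. If $I$ is large and $\delta=0$, none of them is.
\end{proposition}

\begin{proof}
Fix one of the finitely many types. Let $m=1$ if $\delta=0$ and $\rho\ge w/(2e)$, and let $m=2w\delta+2$ otherwise. This is an integer, and $m\le4w/9+2<w$. By symmetry, it is enough to show that the following happens only in codimension at least two: some admissible $I$ of this type has $(p_1,\psi_1),\dots,(p_m,\psi_m)$ all deficient.

We apply Lemma \ref{moving} to $\cP(W_0,u)$. Take for the parameter variety the space of $m$-tuples of distinct points itself, and identify $\Hom(\cO(q),B_\theta)$ with $\Hom(C,L(-q))$. The lemma allows us to fix a good $C$ and let the $m$ pairs vary freely. For each $I$, Lemma \ref{deficient} shows that the tuples of deficient pairs have codimension at least $2w\delta+2$. By Lemma \ref{quot}, their union over all $I$ has codimension at least two.
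\end{proof}

\section{The dimension count}\label{seccount}

\subsection{Maps with a given image}

Fix $\theta=(p_j,\beta_j)_{j\le u}\in\Theta$, with its bundle $C$ and maps $\psi_j$, and write $A_j=\cO(p_j)$. Fix also any good bundle $B$ of rank $c$ and degree $k$.

Let $H:B\to C$ be nonzero, with image $I$. Put $r_j=r(I,p_j,\psi_j)$, and let $r_j'\le r_j$ be the rank of
\[
\Hom(A_j,B)\to K_{p_j},\qquad\phi\mapsto\psi_jH\phi.
\]
Define the \emph{loss} of $H$ to be $h=\sum_j(r_j-r_j')$.

\begin{lemma}\label{maps}
Let $I$ be admissible of type $(\rho,\delta)$. The maps $H$ with image $I$ and loss $h$ form a set of dimension at most
\[
\frac{\rho}{w}\,ue-\frac{c\delta}{2}-2h.
\]
\end{lemma}

\begin{proof}
The pullback of $K_{p_j}^*$ is a subspace of $\Hom(A_j,I)^*=\Ext^1(I,A_j)$ of dimension $r_j\le e$, independent of $H$. Let $\Xi_j$ consist of those of its elements that vanish on $H\circ\Hom(A_j,B)$. Then $\dim\Xi_j=r_j-r'_j$, and $\Xi_j$ maps to zero in $\Ext^1(B,A_j)$. The collection $(\Xi_j)$ depends on at most $he$ parameters. Fix it, and form the universal extension
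\[
0\to\mathcal A\to G\to I\to0,\qquad\mathcal A=\bigoplus_j\Xi_j^*\otimes A_j.
\]
The map $H$ lifts to a map $B\to G$. The $A_j$ are pairwise non-isomorphic and $\Hom(I,A_j)=0$, so $\Hom(G,A_j)=0$ for all $j$.

We claim the lift is surjective. Let $G'$ be its image, and let $\mathcal A'=G'\cap\mathcal A$. The slopes of $G'$ exceed $\sigma-2\eps>1$, and $\deg I\le\sigma\rho$. Hence
\[
\deg\mathcal A'=\deg G'-\deg I>\rk\mathcal A'-2\eps\rho>\rk\mathcal A'-1.
\]
So $\mathcal A'$ is a direct summand of the polystable bundle $\mathcal A$ of slope $1$. Then $G/G'\simeq\mathcal A/\mathcal A'$ is a sum of copies of the $A_j$, and must vanish. This proves the claim.

Thus $G$ is a quotient of $B$, of rank $\rho+h$, with all slopes at most $\sigma$. Put
\[
\delta_G=\sigma\rk G-\deg G=\delta+h(\sigma-1).
\]
Then $\chi(B,G)=c\eps(\rho+h)-c\delta_G$. We next show that
\begin{equation}\label{back}
\hom(G,B)\le c\delta_G/2.
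\end{equation}

If $B$ is semistable, the slopes of $G$ are at least $\sigma-\eps$. Every map $G\to B$ then factors through the Harder--Narasimhan quotient $G_0$ of slope $\sigma-\eps$, which may be zero. By Lemma \ref{good}(a),
\[
\hom(G,B)\le\rk G_0\le\delta_G/\eps\le c\delta_G/2.
\]
If $B$ is not semistable, then $\gcd(c,k)=1$, and (B3) gives $2w\eps<1/(2b')$. From $\delta_G<2\eps(\rho+h)$ and \eqref{numbers} we get
\[
\delta+h/(2b')\le\delta+h(\sigma-1-2\eps)<1/(2b').
\]
So $\delta=h=0$, and $G$ is semistable of slope $\sigma$. The slopes of $B$ are smaller, so $\hom(G,B)=0$. This proves \eqref{back}.

Combining \eqref{back} with \eqref{numbers},
\[
\hom(B,G)\le c\eps(\rho+h)-\frac{c\delta_G}{2}\le\frac\rho w\,ue-\frac{c\delta}2-\frac{hc}{4b'}.
\]
It remains to add the $he$ parameters for $(\Xi_j)$, and to note that $c/(4b')>9et/4\ge e+2$.
\end{proof}

\subsection{Proof of Theorem \ref{block}}

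We apply Lemma \ref{moving} to $\cP=\cP(V,k)$, with $m=u<c$ and with $\Theta$ as in Proposition \ref{uniform}. The property in question is that \eqref{solutions} has a nonzero solution. The variety $\cP_\Theta$ is an open subset of $\cS(w)$ whose complement has codimension at least two, and $Z=R(w)\cap\cP_\Theta$. Since $R(w)$ is the zero set of a determinant, it suffices to show that $\wt Z$ is not dense and that its closure contains at most one prime divisor.

The set $\wt Z$ is the image of
\[
\mathcal J=\{(\theta,x,\phi_1,\dots,\phi_u,[H]):\ 0\ne H\in\Hom(B_x,C),\ \psi_jH\phi_j\in N_{p_j}\text{ for all }j\}.
\]
Here $C$, the $p_j$ and the $\psi_j$ are determined by $\theta$, while $x\in\cP^\circ$ and the $\phi_j\in\Hom(A_j,B_x)$ are free. For fixed $(\theta,x,[H])$, the conditions on the $\phi_j$ are linear, of total rank $\sum r_j'=\sum r_j-h$.

Stratify $\mathcal J$ by the type $(\rho,\delta)$ of the image of $H$, by the loss $h$, and by $\sum r_j$. By Lemmas \ref{quot} and \ref{maps}, a stratum has dimension at most $\dim\wt\cP_\Theta+\eta$, where
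\[
\eta=-1-h+2w\delta-\frac{c\delta}{2}+\frac\rho w\,ue-\sum_jr_j.
\]
We bound $\eta$ using Proposition \ref{uniform} and $c>9ew$.
\begin{enumerate}[label=(\alph*)]
\item Suppose the image is small. Then $\sum r_j\ge u-2w\delta-1$ and $\rho ue/w<u/2$, so
\[
\eta<-u/2+w\delta\,(4-9e/2)\le-2.
\]
\item Suppose the image is large and $\delta>0$. Then $w\delta\ge1$, so $\sum r_j\ge(u-3w\delta)e$, and
\[
\eta\le-1+w\delta\,(2+3e-9e/2)\le-2.
\]
\item Suppose the image is large and $\delta=0$. Then $\sum r_j=ue$, and
\[
\eta=-1-h-(w-\rho)\,ue/w.
\]
This is at most $-2$ unless $\rho=w$ and $h=0$.
\end{enumerate}

One stratum remains. On it $H$ is surjective and every $r'_j$ equals $e$. The slopes of $B_x$ are less than $\sigma$, so the spaces $\Hom(B_x,C)$ form a vector bundle of rank $cw\eps=ue$ over $\Theta\times\cP^\circ$. The remaining stratum is a vector bundle over an open subset of its projectivization. It is therefore empty or irreducible of dimension $\dim\wt\cP_\Theta-1$.

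Hence $\wt Z$ is not dense, and its closure contains at most one prime divisor. This completes the proofs of Theorems \ref{block}, \ref{classes} and \ref{main}. \qed

\section{Examples}\label{examples}

For $k>\max(b,c)$, the bound on $b+c$ was used only in Section \ref{deduce}, to cut $W$ into blocks satisfying (B1)--(B3). Particular families give smaller bounds.

\subsection{The formats with $c=b+e$}

Here $k=ab/2$. For any $(a_1,\dots,a_s)$ with $e\ge2$, these formats are perfect with $k>\max(b,c)$ whenever $b$ is even and $b>e$. If $a$ is even, then $b'=1$, and (B3) follows from (B2).

For $(4,b,b+2)$ we have $e=2$ and $\eps=4/(b+2)$, and we can use blocks with $24\le w\le47$. So this format is not generically identifiable for $b\ge1690$. The same computation applies to $(2,2,2,b,b+2)$ for $b\ge3382$.

\subsection{A family with no blocks of bounded size}

Take $a=4$, $e=2$ and
\[
b=(m+3)(2m+1),\qquad c=m(2m+5).
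\]
Then $b+c+e=(2m+1)(2m+5)$ and $k=4m(m+3)$. The denominators are $b'=2m+1$ and $c'=2m+5$. So the estimate $b'^2\le e\nu$ of Section \ref{deduce} has the right order of magnitude. Here $w\eps=8t/(2m+5)$ and $\gcd(c,k)=m$, and the format is not generically identifiable for $m\ge1690$.

\subsection{The role of the condition $e\ge2$}

Consider the formats $(2,2,b,b+1)$, where $e=1$, $k=2b$ and $\sigma=2$. Let $L_1,L_2$ be the two line bundles of degree two that define $E\subset\PP^1\times\PP^1$. The product of a section of $L_1(-p)$ and a section of $L_2(-p)$ always lies in $N_p$. So if $C$ contains $L_1$, then every pair $(p,\psi)$ is deficient for $I=L_1$, and Lemma \ref{deficient} fails. This family contains the generically identifiable format $(2,2,2,3)$.

\end{document}
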